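\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\title{Dynamical uniform boundedness and a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Looper's theorem that the $abcd$-conjecture implies a uniform bound on the number of rational preperiodic points of $z^d+c$. One argument covers every degree, and in degree at least four it uses only the $abc$-conjecture.
\end{abstract}

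\maketitle

\section{Introduction}

A point is \emph{preperiodic} for a map if its forward orbit is finite. Morton and Silverman proposed the following dynamical counterpart of the theorems of Mazur and Merel on rational torsion.

\begin{conj}[Uniform Boundedness Conjecture \cite{MS}]\label{conj:UBC}
The number of $K$-rational preperiodic points of a morphism $\PP^N\to\PP^N$ of degree $d\ge2$ over a number field $K$ is bounded in terms of $N$, $d$ and $[K:\QQ]$.
\end{conj}

For polynomials, Call and Goldstine \cite{CG} and Benedetto \cite{Benedetto} obtained bounds that depend on the number of places of bad reduction. Looper \cite{Looper} removed this dependence for $z^d+c$ over a fixed field, assuming the $abc$-conjecture when $d\ge5$ and its $n$-term generalization, the $abcd$-conjecture, when $d\le4$. She later treated all polynomials under the $abcd$-conjecture \cite{Looper2}. Further consequences of $abc$ for $z^d+c$ appear in \cite{Panraksa,DH}.

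Parts of Looper's theorem are known unconditionally, by deeper methods. Doyle and Poonen \cite{DP} settled the function field case through the gonality of dynatomic curves. Zhang \cite{Zhang} recently settled the number field case for $d\ge4$, and for $d=3$ when $\sqrt{-3}\notin K$, using \cite{DP} and theorems of Faltings and R\'emond. As far as we know, the quadratic case over number fields remains conditional, and both existing deductions of it from the $abcd$-conjecture \cite{Looper,Looper2} rest on quantitative equidistribution on the Berkovich line.

We give an elementary proof of the whole theorem, in the following form.

\begin{thm}\label{thm:main}
Fix $d\ge2$ and a field $K$ that is either a number field or a function field in one variable of characteristic zero. Assume Conjecture \ref{conj:abcd} for $K$ with
\[
n=5\ \text{ if } d=2,\qquad n=4\ \text{ if } d=3,\qquad n=3\ \text{ if } d\ge4.
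\]
Then there is a constant $B=B(d,K)$ that bounds the number of preperiodic points in $K$ of every $f(z)=z^d+c\in K[z]$, where isotrivial $f$ are excluded in the function field case.
\end{thm}

\begin{rmk}
The case $n=3$ of Conjecture \ref{conj:abcd} is the $abc$-conjecture, which is a theorem over function fields. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.2]{Looper}. It assumes slightly less than the proof given there, which uses $n=6$ for $d=2$, and $n=4$ over $K(\zeta_d)$ for $d=3,4$.
\end{rmk}

The proof runs as follows. Put $H=h(c)/d$. Every preperiodic point has height about $H$, and the poles of $c$ contribute at most $H$ to any radical. If there are many preperiodic points, a Vandermonde determinant shows that most of their differences have almost no prime factors other than these poles. This applies to $x^d-y^d=f(x)-f(y)$. We take preperiodic points $x_1,\dots,x_\ell,y$, put $u_i=(x_i/y)^d$, and consider the identity
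\begin{equation}\label{eq:telescope}
1=(1-u_1)+u_1(1-u_2)+\dots+u_1\cdots u_{\ell-1}(1-u_\ell)+u_1\cdots u_\ell .
\end{equation}
Its radical is at most about $(\ell+2)H$, with one $H$ for each of the $\ell+1$ points and one for the poles of $c$. Its last term has height about $\ell dH$. As soon as $\ell d>\ell+2$, the $abcd$-conjecture bounds $H$, and the case of bounded $H$ is easy.

Several ingredients are borrowed. Looper \cite[\S\S5--7]{Looper} introduced the plan of applying the $abcd$-conjecture to differences of preperiodic points having little support at the good primes. For $\ell=1$, identity \eqref{eq:telescope} is the $abc$-triple of \cite[\S8]{Looper}. The determinant estimate in Proposition \ref{prop:det} is Benedetto's \cite{Benedetto}; see also \cite{Baker}. Lemma \ref{lem:size} and Proposition \ref{prop:bounded} use standard arguments, for which compare \cite{CG,Benedetto,Ingram}. We prove all of these facts below.

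The new step is to use \eqref{eq:telescope} with $\ell>1$. Its height can be read off from the numerator of $y$, so we never need to know how the preperiodic points are distributed at the bad places. This removes the potential theory and equidistribution from the proof, along with the separate arguments for different degrees and the appeal to \cite{DP}. The only arithmetic results we quote are the product formula, Northcott's theorem, and the $abc$ theorem for function fields.

\section{Background}

\subsection{Notation}
The field $K$ is a finite extension of $F=\QQ$, or of $F=k(t)$ with $k$ of characteristic zero. We largely follow the notation of \cite{Looper}.

\medskip
\begin{tabular}{r p{12cm}}
$M_K$, $M_K^0$ & the set of all places of $K$, and the set of nonarchimedean places\\
$|\cdot|_v$ & the absolute value at $v$ extending a standard one on $F$\\
$r_v$ & $[K_v:F_v]/[K:F]$\\
$N_v$ & for $v\in M_K^0$ with residue field $k_v$, the number $(\log\#k_v)/[K:F]$ if $F=\QQ$, and $[k_v:k]/[K:F]$ if $F=k(t)$\\
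$\lambda_v(a)$ & $\log\max\{1,|a|_v\}$\\
$2_v$, $4_v$, \dots & the numbers $2$, $4$, \dots\ if $v$ is archimedean, and $1$ otherwise
\end{tabular}
\medskip

\noindent Thus $|a+b|_v\le 2_v\max\{|a|_v,|b|_v\}$ at every place. For $a\in K^*$ we have $r_v\log|a|_v=-\ord_v(a)N_v$ at each $v\in M_K^0$, and the product formula reads $\sum_v r_v\log|a|_v=0$. The height $h(a)=\sum_v r_v\lambda_v(a)$ therefore satisfies $h(1/a)=h(a)$. For $P=(z_1:\dots:z_n)$ with all $z_i\in K^*$, put
\[
h(P)=\sum_{v\in M_K}r_v\log\max_i|z_i|_v,\qquad \rad(P)=\sum_{v\in I(P)}N_v,
\]
where $I(P)$ is the set of $v\in M_K^0$ at which the $|z_i|_v$ are not all equal.

\subsection{The $abcd$-conjecture}
Our hypothesis is \cite[Conjecture 2.1]{Looper}, a special case of a conjecture of Vojta \cite{Vojta}.

\begin{conj}[The $abcd$-conjecture]\label{conj:abcd}
Let $n\ge3$ and $\epsilon>0$, and let $\mathcal H\subset\PP^{n-1}$ be the hyperplane $Z_1+\dots+Z_n=0$. There are a Zariski closed set $\mathcal Z\subsetneq\mathcal H$ and a constant $C$, depending only on $K$, $n$ and $\epsilon$, such that
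\[
h(P)\le(1+\epsilon)\rad(P)+C
\]
for every $P\in\mathcal H(K)\setminus\mathcal Z$ whose coordinates are all nonzero.
\end{conj}

When $K$ is a function field and $n=3$, Mason's theorem \cite{Mason} gives $h(P)\le\rad(P)+C_K$ for every $P\in\mathcal H(K)$ with nonzero coordinates, so the conjecture holds in that case.

\subsection{The size of a preperiodic point}
From now on $f(z)=z^d+c$ with $c\in K$, and $T$ is the set of preperiodic points of $f$ in $K$. Note that $f(T)\subseteq T$. We may assume that $T$ is nonempty. Implied constants depend only on $K$, $d$ and any indicated subscript, and never on $c$. Put
\[
R_v=\max\{1,|c|_v\}^{1/d},\qquad H=\sum_{v\in M_K}r_v\log R_v=\frac{h(c)}{d},\qquad S=\{v\in M_K:R_v>4_v\}.
\]
The finite set $S$ consists of the poles of $c$ and the archimedean places where $c$ is large. For $a\in K^*$, we measure the part of the numerator of $a$ outside $S$ by
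\[
g(a)=\sum_{v\notin S}r_v\lambda_v(1/a)\ge0 .
\]

\begin{lem}\label{lem:size}
Let $x\in T$.
\begin{enumerate}
\item[(a)] For all $v$ we have $|x|_v\le2_vR_v$. For $v\in S$ we also have $|x|_v\ge R_v/2_v>1$.
\item[(b)] We have $h(x)=H+O(1)$. If $x\ne0$, then $g(x)=H+O(1)$.
\item[(c)] For $v\in S\cap M_K^0$ we have $N_v\le r_v\log R_v$. Hence $\sum_{v\in S\cap M_K^0}N_v\le H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $M$ be the maximum of $|\cdot|_v$ on the forward orbit of $x$. From $z^d=f(z)-c$ we get $M^d\le2_v\max\{M,R_v^d\}$, which forces $M\le2_vR_v$. If $v\in S$, then
\[
R_v^d=|c|_v\le2_v\max\{|f(x)|_v,|x|_v^d\},\qquad\text{while}\qquad 2_v|f(x)|_v\le4_vR_v<R_v^d.
\]
Hence $R_v^d\le2_v|x|_v^d$, and the lower bound follows.

(b) By (a), $|\lambda_v(x)-\log R_v|\le\log4_v$ at every place, so $h(x)=H+O(1)$. Since $|x|_v>1$ for $v\in S$, we have $g(x)=h(1/x)=h(x)$ when $x\neq0$.

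(c) At such a place, (a) gives $|x|_v=R_v>1$. So $r_v\log R_v=-\ord_v(x)N_v$ is a positive integer multiple of $N_v$.
\end{proof}

\section{The case of bounded height}

We first dispose of the parameters $c$ of small height.

\begin{prop}\label{prop:bounded}
Suppose that $H\le H_0$, and that $f$ is not isotrivial if $K$ is a function field. Then $\#T$ is bounded in terms of $K$, $d$ and $H_0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:size}(b), the points of $T$ have height at most $H_0+O(1)$. A number field has only finitely many such elements, by Northcott's theorem.

Let $K$ be a function field. Then $c$ is nonconstant, so it has a pole $v\in S$. For $x,y\in T$, Lemma \ref{lem:size}(a) gives $|x|_v=|y|_v=R_v$ and
\[
|x^d-y^d|_v=|f(x)-f(y)|_v\le R_v<R_v^d .
\]
Thus $x/y$ reduces to a $d$-th root of unity in $k_v$. Call $x$ and $y$ equivalent if $x/y$ reduces to $1$. This divides $T$ into at most $d$ classes. If $x$ and $y$ are equivalent, then $\sum_{i=0}^{d-1}(x/y)^i$ reduces to $d\ne0$, and so
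\[
|f(x)-f(y)|_v=R_v^{d-1}|x-y|_v .
\]

Suppose $\#T>d^m$. By the pigeonhole principle, there are distinct $x,y\in T$ whose iterates $f^j(x)$ and $f^j(y)$ are equivalent for all $0\le j<m$. Then
\[
R_v^{(d-1)m}|x-y|_v=|f^m(x)-f^m(y)|_v\le R_v,
\]
and $|x-y|_w\le R_w$ at every other place $w$. The product formula gives $(d-1)m\,r_v\log R_v\le H$. Since $r_v\log R_v\ge N_v\ge1/[K:F]$, we obtain $m\le[K:F]H_0$.
\end{proof}

\section{Prime support of differences of preperiodic points}

The next proposition says that among $d^m$ preperiodic points, the average of $g$ over all differences is $O(md^{-m}H)+O_m(1)$.

\begin{prop}\label{prop:det}
Let $m\ge1$ and $q=d^m$. If $z_1,\dots,z_q\in T$ are distinct, then
\[
\sum_{i<j}g(z_j-z_i)\le(d-1)mqH+O_m(1).
\]
\end{prop}

\begin{proof}
Write each integer $0\le e<q$ in base $d$ as $e=\sum_{s=0}^{m-1}e_sd^s$, and put
\[
p_e(z)=\prod_{s=0}^{m-1}\bigl(f^s(z)\bigr)^{e_s},\qquad\text{where } f^0(z)=z.
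\]
This polynomial is monic of degree $e$. Column operations on the Vandermonde matrix therefore give
\[
\Delta:=\prod_{i<j}(z_j-z_i)=\det\bigl(p_e(z_i)\bigr)_{1\le i\le q,\ 0\le e<q}.
\]
Each entry $p_e(z_i)$ is a product of at most $(d-1)m$ elements of $T$. Expanding the determinant and using Lemma \ref{lem:size}(a), we find
\[
|\Delta|_v\le(q!)_v\,(2_vR_v)^{(d-1)mq}\qquad\text{for all }v.
\]
For $v\notin S$ the same lemma gives $|z_j-z_i|_v\le16_v$, so that $\lambda_v(1/(z_j-z_i))\le\log16_v-\log|z_j-z_i|_v$. Summing and applying the product formula to $\Delta$, we get
\begin{align*}
\sum_{i<j}g(z_j-z_i)&\le-\sum_{v\notin S}r_v\log|\Delta|_v+O_m(1)\\
&=\sum_{v\in S}r_v\log|\Delta|_v+O_m(1)\le(d-1)mqH+O_m(1).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:many}
Let $\epsilon>0$ and $D\ge0$. Suppose that $\#T$ and $H$ are sufficiently large in terms of $K$, $d$, $\epsilon$ and $D$. Then there are a point $y\in T\setminus\{0\}$ and a set $X\subseteq T\setminus\{0,y\}$ with $\#X>D$ such that the elements of $X\cup\{y\}$ have distinct $d$-th powers and
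\[
g(x^d-y^d)\le\epsilon H\qquad\text{for all }x\in X.
\]
\end{cor}

\begin{proof}
Fix $m$ with $q=d^m>D+1+2dm/\epsilon$. If $\#T>dq$, there are nonzero $y_1,\dots,y_q\in T$ with distinct $d$-th powers. Apply Proposition \ref{prop:det} to the points $f(y_i)$, whose differences are the $y_i^d-y_j^d$. For large $H$, summing over ordered pairs gives
\[
\sum_j\sum_{i\ne j}g(y_i^d-y_j^d)\le2dmqH.
\]
For some $j$ the inner sum is at most $2dmH$. Its terms are nonnegative, so at most $2dm/\epsilon$ of them exceed $\epsilon H$. Take $y=y_j$, and let $X$ consist of the $y_i$ belonging to the remaining terms.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be as in the theorem, and put $\ell=n-2$. Thus $\ell=3$ if $d=2$, $\ell=2$ if $d=3$, and $\ell=1$ if $d\ge4$. In each case $\ell d>\ell+2$, so we can fix $\epsilon>0$, depending only on $d$, with
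\begin{equation}\label{eq:eps}
\ell(d-\ell\epsilon)>(1+\epsilon)(\ell+2+\ell\epsilon).
\end{equation}
Let $\mathcal Z\subsetneq\mathcal H$ be given by Conjecture \ref{conj:abcd} for $n$ and $\epsilon$. For $u=(u_1,\dots,u_\ell)$, identity \eqref{eq:telescope} shows that the point
\[
P(u)=\bigl(-1:1-u_1:u_1(1-u_2):\dots:u_1\cdots u_{\ell-1}(1-u_\ell):u_1\cdots u_\ell\bigr)
\]
lies on $\mathcal H$.

\medskip
\noindent\textbf{Choice of the point.}
The linear forms $-(Z_1+\dots+Z_j)$ for $1\le j\le\ell+1$ are homogeneous coordinates on $\mathcal H\cong\PP^\ell$. In these coordinates, $P(u)$ is $(1:u_1:u_1u_2:\dots:u_1\cdots u_\ell)$. Choose a nonzero form $\Phi$ in these coordinates that vanishes on $\mathcal Z$, and set
\[
G(u)=\Phi(1,u_1,u_1u_2,\dots,u_1\cdots u_\ell).
\]
Distinct monomials of $\Phi$ give distinct monomials of $G$, so $G\ne0$. Its degree $D$ does not depend on $c$.

If $\#T$ or $H$ is too small for Corollary \ref{cor:many} to apply with this $\epsilon$ and $D$, then $\#T$ is bounded in terms of $K$ and $d$, in the second case by Proposition \ref{prop:bounded}. So let $y$ and $X$ be as in the corollary. The set $U=\{(x/y)^d:x\in X\}$ has more than $D$ elements and contains neither $0$ nor $1$. A nonzero polynomial of degree $D$ cannot vanish on all of $U^\ell$, by induction on the number of variables. Hence there are $x_1,\dots,x_\ell\in X$, not necessarily distinct, such that $G(u)\ne0$ for $u_i=(x_i/y)^d$. The point $P=P(u)$ then lies in $\mathcal H(K)\setminus\mathcal Z$, and its $n$ coordinates are nonzero. Put $b_i=x_i^d-y^d$, so that
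\[
u_i-1=b_i/y^d\qquad\text{and}\qquad g(b_i)\le\epsilon H.
\]

\medskip
\noindent\textbf{Claim 1}: $\rad(P)\le(\ell+2+\ell\epsilon)H+O(1)$.

At a place $v\in M_K^0\setminus S$, the elements $y$, $x_i$ and $b_i$ are integral by Lemma \ref{lem:size}(a). If they are all units, then so is every coordinate of $P$, and $v\notin I(P)$. If one of them, say $a$, is not a unit, then $v$ contributes at least $N_v$ to $g(a)$. Therefore
\[
\rad(P)\le\sum_{v\in S\cap M_K^0}N_v+g(y)+\sum_{i=1}^\ell g(x_i)+\sum_{i=1}^\ell g(b_i),
\]
and the claim follows from Lemma \ref{lem:size}(b) and (c).

\medskip
\noindent\textbf{Claim 2}: $h(P)\ge\ell(d-\ell\epsilon)H-O(1)$.

For $v\notin S$, put $\gamma_v=d\lambda_v(1/y)-\sum_{i}\lambda_v(1/b_i)$. We show that
\begin{equation}\label{eq:local}
\lambda_v(u_1\cdots u_\ell)\ge\ell(\gamma_v-\log2_v).
\end{equation}
This is trivial unless $\gamma_v>\log2_v$. In that case $|y|_v<1$, and for each $i$ we have
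\[
|u_i-1|_v=|b_i|_v\,|y|_v^{-d}\ge\exp(\gamma_v)>2_v .
\]
As $|u_i-1|_v\le2_v\max\{|u_i|_v,1\}$, it follows that $|u_i|_v\ge\exp(\gamma_v)/2_v$. Multiplying over $i$ proves \eqref{eq:local}.

Now $-1$ and $u_1\cdots u_\ell$ are both coordinates of $P$. Summing \eqref{eq:local} over $v\notin S$ with weights $r_v$ therefore gives
\[
h(P)\ge h(u_1\cdots u_\ell)\ge\ell\Bigl(d\,g(y)-\sum_{i=1}^\ell g(b_i)-\log2\Bigr).
\]
The claim follows from Lemma \ref{lem:size}(b).

\medskip
Applying Conjecture \ref{conj:abcd} to $P$ and using the two claims, we obtain
\[
\ell(d-\ell\epsilon)H\le(1+\epsilon)(\ell+2+\ell\epsilon)H+O(1).
\]
By \eqref{eq:eps}, this bounds $H$ in terms of $K$ and $d$. Proposition \ref{prop:bounded} then bounds $\#T$ in terms of $K$ and $d$.
\end{proof}

\end{document}
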